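\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof that complete Einstein metrics\\ are geodesically rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Kiosak and Matveev: in dimension at least three and in any signature, if a complete Einstein metric has the same unparametrized geodesics as another complete metric, then the two have the same Levi-Civita connection, or both are round up to constant factors.
\end{abstract}

\section{Introduction}

\subsection{Definitions and results}

Throughout, $M$ is a connected smooth manifold of dimension $n\ge 3$. Metrics are smooth and may have any signature, and \emph{complete} means geodesically complete. Two metrics are \emph{geodesically equivalent} if their geodesics agree up to reparametrization, and \emph{affine equivalent} if they have the same Levi-Civita connection. A metric $g$ is \emph{Einstein} if its Ricci tensor has the form
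\[
R_{ij}=(n-1)\,\kappa\, g_{ij}.
\]
The factor $\kappa$ is then constant, by the contracted Bianchi identity. The purpose of this note is a new proof of the main theorem of \cite{KM}.

\begin{Th}[Kiosak--Matveev]\label{main}
Suppose that $g$ and $\bar g$ are complete, geodesically equivalent metrics on $M$, and that $g$ is Einstein. If they are not affine equivalent, then there are constants $c,\bar c$ such that $c\,g$ and $\bar c\,\bar g$ are Riemannian metrics of sectional curvature $1$. In particular, each of $(M,c\,g)$ and $(M,\bar c\,\bar g)$ is then a finite quotient of the unit sphere.
\end{Th}

From the theory of geodesic equivalence we take only Levi-Civita's formula \eqref{LC}. From global Riemannian geometry we take the theorems of Myers and Hopf--Rinow and, for the last sentence of Theorem \ref{main}, the Killing--Hopf theorem on space forms. Everything else is proved below.

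\subsection{History and motivation}

The exception in Theorem \ref{main} goes back to Beltrami. An invertible linear map of $\mathbb R^{n+1}$ acts on the sphere of rays and permutes the great circles, so it pulls the round metric back to a geodesically equivalent one. The local theory for Einstein metrics was developed by Petrov, Mike\v s and others; see \cite{Mikes} and the historical account in \cite{KM}.

The proof in \cite{KM} has three stages. First, the linear equation \eqref{basic} of Sinjukov \cite{Sinjukov} is prolonged to a closed system near the points where $\lambda_i\neq0$. Second, this system is used to show that $\bar g$ is Einstein there, and to derive a nonlinear third order ODE for the function that controls the reparametrization of geodesics. Solving the ODE settles the indefinite case and the Riemannian case with $\kappa\le 0$. Third, the Riemannian case with $\kappa>0$ is referred to a substantial theorem of Tanno \cite{Tanno}, which Gallot \cite{Gallot} proved independently using metric cones.

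Later work clarified these stages. \v Cap, Gover and Macbeth \cite{CGM} interpreted the closed system in terms of tractors. Gover and Matveev \cite{GM} found a short proof that $\bar g$ is Einstein once the projective Weyl tensor is known to have nullity. Matveev and Mounoud \cite{MM} replaced completeness by compactness of $M$; their argument again ends with the Gallot--Tanno theorem.

The present proof shortens the first stage and replaces the other two.
\begin{itemize}
\item We do not need the closed system. The two identities that we use are the skew-symmetric and the symmetric part of one equation, valid at every point of $M$.
\item We do not need to know beforehand that $\bar g$ is Einstein, and no nonlinear ODE occurs. It is enough to observe that a certain determinant is an exponential polynomial along geodesics.
\item We do not use the Gallot--Tanno theorem. In its place we show in a few lines that the squared norm of the concircular curvature is convex along a gradient flow.
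\end{itemize}

Several ingredients are borrowed. The identities of Lemma \ref{local} are in \cite{KM}, and our calculation starts as theirs does, from the divergence of an integrability condition. Testing completeness on the reparametrization of a single geodesic is also the method of \cite{KM}, where a similar idea is attributed to Couty \cite{Couty} and Shen \cite{Shen}. Curvature nullity and the trajectories of the gradient already appear in Tanno's work \cite{Tanno}. We have not found the determinant argument of Section \ref{nonpositive} or the convexity formula \eqref{convex} in the literature.

\section{Proof of Theorem \ref{main}}

\subsection{Schema of the proof}

Section \ref{standard} recalls the tensor $a_{ij}$ and the covector $\lambda_i$ associated with a pair of geodesically equivalent metrics. Section \ref{localsec} contains the calculation that uses the Einstein condition. The proof then splits according to whether the Ricci tensor $(n-1)\kappa g$ is positive definite. If it is not, we follow geodesics and obtain affine equivalence (Section \ref{nonpositive}). If it is, we follow the integral curves of $\lambda^i$ and obtain constant curvature (Section \ref{positive}).

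\subsection{Standard formulas}\label{standard}

Indices are moved with $g$, and $\nabla$ is its Levi-Civita connection. Barred objects belong to $\bar g$; in particular, $\bar g^{ij}$ is the inverse of $\bar g_{ij}$. Our curvature conventions are
\[
(\nabla_k\nabla_l-\nabla_l\nabla_k)v_i=R_{i\alpha kl}v^\alpha,\qquad R_{jl}=g^{ik}R_{ijkl}.
\]
For an Einstein metric we consider the concircular curvature
\[
Z_{ijkl}=R_{ijkl}-\kappa\,(g_{ik}g_{jl}-g_{il}g_{jk}).
\]
It has the symmetries of the curvature tensor and satisfies both Bianchi identities. It vanishes exactly when $g$ has constant curvature $\kappa$.

By Levi-Civita \cite{LeviCivita}, $g$ and $\bar g$ are geodesically equivalent if and only if their Christoffel symbols satisfy
\begin{equation}\label{LC}
\bar\Gamma^i_{jk}=\Gamma^i_{jk}+\delta^i_j\phi_k+\delta^i_k\phi_j
\end{equation}
for some covector field $\phi_i$. Taking the trace and using $\Gamma^\alpha_{\alpha i}=\frac12\partial_i\log|\det g|$, we see that $\phi_i$ is the differential of the function
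\[
\phi=\frac1{2(n+1)}\log\left|\frac{\det\bar g}{\det g}\right|.
\]
Following Sinjukov \cite{Sinjukov}, put $a^{ij}=e^{2\phi}\bar g^{ij}$ and $\lambda^i=-a^{i\alpha}\phi_\alpha$. By \eqref{LC}, the equation $\bar\nabla_k\bar g^{ij}=0$ reads
\[
\nabla_k\bar g^{ij}+2\phi_k\bar g^{ij}+\delta^i_k\bar g^{j\alpha}\phi_\alpha+\delta^j_k\bar g^{i\alpha}\phi_\alpha=0.
\]
Multiplying by $e^{2\phi}$ and lowering the indices gives
\begin{equation}\label{basic}
\nabla_k a_{ij}=\lambda_i g_{jk}+\lambda_j g_{ik}.
\end{equation}
The trace of \eqref{basic} shows that $\lambda_i$ is the differential of $\frac12a^\alpha_\alpha$. Hence the tensor
\[
h_{ij}=\nabla_i\lambda_j
\]
is symmetric. The definitions of $a$ and $\phi$ also give
\begin{equation}\label{det}
|\det(a^i_j)|=e^{2n\phi}e^{-2(n+1)\phi}=e^{-2\phi}.
\end{equation}
In particular $a$ is nondegenerate, so affine equivalence amounts to either of the conditions $\phi_i\equiv0$ and $\lambda_i\equiv0$.

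Finally, let both metrics be complete, and let $\gamma:\mathbb R\to M$ be a geodesic of $g$. By \eqref{LC} we have $\bar\nabla_{\dot\gamma}\dot\gamma=2\dot\phi\,\dot\gamma$. Therefore $\gamma(t)=\bar\gamma(\tau(t))$, where $\bar\gamma:\mathbb R\to M$ is a geodesic of $\bar g$ and $\tau(t)=\int_0^te^{2\phi(\gamma(s))}ds$. If $\tau$ were bounded on a half-line, $\gamma$ would map that half-line into a compact set. Then $\dot\tau=e^{2\phi}$ would be bounded below there by a positive constant, which is absurd. Thus
\begin{equation}\label{complete}
\int_0^{\infty}e^{2\phi(\gamma(t))}\,dt=\int_{-\infty}^0e^{2\phi(\gamma(t))}\,dt=\infty.
\end{equation}

\subsection{Local results}\label{localsec}

\begin{Lemma}\label{local}
If $g$ is Einstein, then at every point of $M$
\begin{align}
Z_{j\alpha ik}\lambda^\alpha&=0,\label{null}\\
\nabla_jh_{ik}&=-\kappa\,(2\lambda_jg_{ik}+\lambda_ig_{jk}+\lambda_kg_{ij}).\label{third}
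\end{align}
\end{Lemma}

\begin{proof}
By \eqref{basic}, the Ricci identity for $a_{ij}$ is
\[
h_{ik}g_{jl}+h_{jk}g_{il}-h_{il}g_{jk}-h_{jl}g_{ik}=R_{i\alpha kl}a^\alpha_j+R_{j\alpha kl}a^\alpha_i.
\]
Apply $\nabla^l$. Since the Ricci tensor is parallel, the contracted Bianchi identity gives $\nabla^lR_{i\alpha kl}=0$. Also $\nabla^la^\alpha_j=\lambda^\alpha\delta^l_j+\lambda_jg^{\alpha l}$ by \eqref{basic}. With the abbreviations $T_{ikl}=R_{i\alpha kl}\lambda^\alpha$ and $\theta_i=\nabla^lh_{il}+(n-1)\kappa\lambda_i$, the result is
\[
\nabla_jh_{ik}+\nabla_ih_{jk}=T_{ikj}+T_{jki}+\theta_ig_{jk}+\theta_jg_{ik}.
\]
The Ricci identity for $\lambda_k$ gives $\nabla_ih_{jk}=\nabla_jh_{ik}+T_{kij}$. The first Bianchi identity gives $T_{ikj}-T_{kij}=T_{jki}=-T_{jik}$. Hence
\begin{equation}\label{key}
\nabla_jh_{ik}+T_{jik}=\tfrac12(\theta_ig_{jk}+\theta_jg_{ik}).
\end{equation}
On the left, the first term is symmetric in $i,k$ and the second is skew-symmetric. So \eqref{key} splits into
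\[
T_{jik}=\tfrac14(\theta_ig_{jk}-\theta_kg_{ij}),\qquad
\nabla_jh_{ik}=\tfrac14(2\theta_jg_{ik}+\theta_ig_{jk}+\theta_kg_{ij}).
\]
Contracting the first equation with $g^{ij}$ gives $(n-1)\kappa\lambda_k=\frac14(1-n)\theta_k$, that is, $\theta_k=-4\kappa\lambda_k$. The two equations now become \eqref{null} and \eqref{third}.
\end{proof}

\begin{Cor}\label{ode}
Let $g$ be Einstein, and let $\gamma$ be a geodesic of $g$ with velocity $v$. In a frame parallel along $\gamma$, the components of $a$ and $\lambda$ satisfy the linear system with constant coefficients
\begin{equation}\label{system}
\dot a_{ij}=\lambda_iv_j+\lambda_jv_i,\qquad
\ddot\lambda_k=-\kappa\, g(v,v)\,\lambda_k-3\kappa\, v_kv^\alpha\lambda_\alpha.
\end{equation}
\end{Cor}

\begin{proof}
Contract \eqref{basic} with $v^k$, and \eqref{third} with $v^iv^j$. The components of $v$ and $g$ are constant in a parallel frame.
\end{proof}

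\subsection{Proof of Theorem \ref{main} when the Ricci tensor is not positive definite}\label{nonpositive}

Assume that $\kappa g$ is not positive definite. We show that the metrics are affine equivalent.

Call a function of $t\in\mathbb R$ an \emph{exponential polynomial} if it is a finite sum of terms $C\,t^me^{bt}$ with $b,C$ real and $m\ge0$ an integer. Sums, products and antiderivatives of exponential polynomials are again exponential polynomials.

Take a tangent vector $v$ with $\kappa\, g(v,v)=-\omega^2\le0$, and let $\gamma$ be the geodesic of $g$ with initial velocity $v$. The matrix $(\kappa\, v_kv^\alpha)$ has rank at most one and trace $-\omega^2$, so its eigenvalues lie in $\{0,-\omega^2\}$. The characteristic roots of the equation for $\lambda$ in \eqref{system} are therefore among the real numbers $\pm\omega,\pm2\omega$. Consequently the $\lambda_k(t)$ are exponential polynomials. By \eqref{system} so are the $a_{ij}(t)$, and hence so is
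\[
p(t)=\det\bigl(a^i_j(t)\bigr).
\]
By \eqref{det} and \eqref{complete}, $p$ has no zeros, and $1/|p|$ has infinite integral over both half-lines.

This forces $p$ to be constant. Indeed, if some exponent $b\ne0$ occurred in $p$, then $|p|$ would grow exponentially at one end of $\mathbb R$. So $p$ is a polynomial. Its degree is less than $2$ because the integrals diverge, and it is not $1$ because $p$ has no zeros.

By \eqref{det}, $\phi$ is constant along $\gamma$, so $\phi_iv^i=0$. The vectors with $\kappa\, g(v,v)\le0$ span each tangent space: if $\kappa=0$ every vector qualifies, and otherwise those with $\kappa\, g(v,v)<0$ form a nonempty open set. Hence $\phi_i\equiv0$. \qed

\subsection{Proof of Theorem \ref{main} when the Ricci tensor is positive definite}\label{positive}

Assume that $\kappa g$ is positive definite and that the metrics are not affine equivalent. Replacing $g$ by $\kappa g$ changes neither the connection nor the Ricci tensor, so we may suppose that $g$ is Riemannian and $\kappa=1$. By Myers' theorem, $M$ is compact.

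Write a prime for the derivative $\lambda^\alpha\nabla_\alpha$, and put $|\lambda|^2=\lambda^\alpha\lambda_\alpha$. Let $H$ be the operator on $(0,4)$-tensors given by
\[
(HS)_{ijkl}=h_k^\alpha S_{ij\alpha l}+h_l^\alpha S_{ijk\alpha}.
\]
It is self-adjoint, because $h$ is symmetric.

\begin{Lemma}\label{convexity}
At every point of $M$,
\begin{equation}\label{convex}
\tfrac12\bigl(|Z|^2\bigr)''=2\,|HZ|^2+4\,|\lambda|^2|Z|^2.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{null} and the symmetries of $Z$, the contraction of $\lambda$ with any index of $Z$ vanishes. Differentiating, we get $\lambda^\alpha\nabla_kZ_{ij\alpha l}=-h_k^\alpha Z_{ij\alpha l}$ and $\lambda^\alpha\nabla_lZ_{ijk\alpha}=-h_l^\alpha Z_{ijk\alpha}$. The second Bianchi identity
\[
\nabla_\alpha Z_{ijkl}=\nabla_kZ_{ij\alpha l}+\nabla_lZ_{ijk\alpha},
\]
contracted with $\lambda^\alpha$, therefore says that $Z'=-HZ$.

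Next, \eqref{third} gives $h_{ik}'=-2|\lambda|^2g_{ik}-2\lambda_i\lambda_k$. The last term annihilates $Z$, so $H'Z=-4|\lambda|^2Z$. Thus
\[
Z''=-HZ'-H'Z=H^2Z+4|\lambda|^2Z.
\]
Substituting in $\frac12(|Z|^2)''=|Z'|^2+\langle Z'',Z\rangle$ proves \eqref{convex}.
\end{proof}

Since $M$ is compact, every integral curve of $\lambda^i$ is defined on all of $\mathbb R$, and $|Z|^2$ is bounded along it. By \eqref{convex}, $|Z|^2$ is also convex along it. A bounded convex function on $\mathbb R$ is constant, so both sides of \eqref{convex} vanish and
\[
|\lambda|^2|Z|^2\equiv0.
\]
Suppose that $Z\ne0$ at a point $x$. Then $\lambda_i=0$ near $x$. By uniqueness for the equation for $\lambda$ in \eqref{system}, $\lambda_i$ vanishes along every geodesic through $x$. These geodesics cover $M$ by the Hopf--Rinow theorem, so the metrics are affine equivalent, contrary to our assumption. Hence $Z\equiv0$, and $g$ has curvature $1$.

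It remains to treat $\bar g$. It has constant curvature by Beltrami's theorem, whose proof we recall. Computing the curvature of the connection \eqref{LC} and using $Z=0$, we find
\[
\bar R^i{}_{jkl}=\delta^i_kP_{jl}-\delta^i_lP_{jk},\qquad\text{where}\quad P_{jl}=g_{jl}-\nabla_j\phi_l+\phi_j\phi_l.
\]
So $\bar R_{jl}=(n-1)P_{jl}$, and the identity $\bar g^{jl}\bar R^i{}_{jkl}=\bar g^{ij}\bar R_{jk}$ becomes $(\bar g^{jl}P_{jl})\,\delta^i_k=n\,\bar g^{ij}P_{jk}$. Thus $P=\bar\kappa\,\bar g$ for some $\bar\kappa$, which means that $\bar g$ is Einstein and has constant curvature $\bar\kappa$.

We can now apply Section \ref{nonpositive} with the roles of $g$ and $\bar g$ exchanged. Since the metrics are not affine equivalent, $\bar\kappa\,\bar g$ is positive definite, and it has curvature $1$. Theorem \ref{main} therefore holds with $c=\kappa$ and $\bar c=\bar\kappa$, where $\kappa$ refers to the original metric $g$. \qed

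\begin{Rem}
By the Ricci identity, \eqref{third} implies \eqref{null} for any metric and any constant $\kappa$. So Lemma \ref{convexity} and the argument after it also prove the Gallot--Tanno theorem for closed manifolds, with no Einstein assumption: if a closed connected Riemannian manifold carries a nonconstant function whose differential $\lambda_i$ satisfies \eqref{third} with $\kappa=1$, then it has curvature $1$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{CGM} A. \v Cap, A. R. Gover, H. R. Macbeth, \emph{Einstein metrics in projective geometry}, Geom. Dedicata \textbf{168} (2014), 235--244; arXiv:1207.0128.

\bibitem{Couty} R. Couty, \emph{Transformations infinit\'esimales projectives}, C. R. Acad. Sci. Paris \textbf{247} (1958), 804--806.

\bibitem{Gallot} S. Gallot, \emph{\'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 235--267.

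\bibitem{GM} A. R. Gover, V. S. Matveev, \emph{Projectively related metrics, Weyl nullity, and metric projectively invariant equations}, Proc. London Math. Soc. \textbf{114} (2017), 242--292; arXiv:1507.02375.

\bibitem{KM} V. Kiosak, V. S. Matveev, \emph{Complete Einstein metrics are geodesically rigid}, Comm. Math. Phys. \textbf{289} (2009), 383--400; arXiv:0806.3169.

\bibitem{LeviCivita} T. Levi-Civita, \emph{Sulle trasformazioni delle equazioni dinamiche}, Ann. Mat. Pura Appl. (2) \textbf{24} (1896), 255--300.

\bibitem{MM} V. S. Matveev, P. Mounoud, \emph{Gallot--Tanno theorem for closed incomplete pseudo-Riemannian manifolds and applications}, Ann. Global Anal. Geom. \textbf{38} (2010), 259--271; arXiv:0909.5344.

\bibitem{Mikes} J. Mike\v s, \emph{Geodesic mappings of Einstein spaces}, Math. Notes \textbf{28} (1980), 922--924.

\bibitem{Shen} Z. Shen, \emph{On projectively related Einstein metrics in Riemann--Finsler geometry}, Math. Ann. \textbf{320} (2001), 625--647; arXiv:math/9910100.

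\bibitem{Sinjukov} N. S. Sinjukov, \emph{Geodesic mappings of Riemannian spaces} (in Russian), Nauka, Moscow, 1979.

\bibitem{Tanno} S. Tanno, \emph{Some differential equations on Riemannian manifolds}, J. Math. Soc. Japan \textbf{30} (1978), 509--531.

\end{thebibliography}
\end{document}
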